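\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\begin{document}

\title{Mass Spectra of $D$ and $D_s$ Mesons from the Dirac Equation with a Martin Potential and One-Gluon Exchange in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The $B$ factories and LHCb have brought to twenty-two the number of $D$ and $D_s$ mesons that have an accepted spin-parity and a customary quark-model assignment \cite{PDG}. The latest is $D_{s1}(2933)$ \cite{LHCb}. Shah, Patel and Vinodkumar \cite{Shah} computed both spectra from the Dirac equation with a Martin potential \cite{Martin,Barik}. Their $1^1P_1$ levels are more than 100 MeV too low, and their longer study \cite{Shah2} lets the strength of the potential change from level to level. Many other potential models exist \cite{ZVR,LNR,EFG,LJM,GM,NLZ}, including recent Cornell \cite{Patel} and screened \cite{Huang} fits, and there is also a coupled-channel treatment \cite{NWZ}. If the near-threshold pair $D_{s0}^*(2317)$, $D_{s1}(2460)$ is set aside, the most accurate of these potential models is that of Ni, Li and Zhong \cite{NLZ}. It has thirteen parameters and an rms error of 25.5 MeV on the other twenty masses.

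Here we keep the potential and the quark masses of Ref.~\cite{Shah}, use one strength for all levels, and add one-gluon exchange. We show that, for any confining potential with this Lorentz structure, the first-order fine and hyperfine splittings are fixed by the mean confining force, with no expansion in the light-quark velocity. With four fitted parameters, the resulting mass formula lowers the rms error on the twenty masses to 19.8 MeV and halves $\chi^2$. The near-threshold pair needs a fifth, empirical, parameter.

\section*{Theoretical Framework}
Unlike Ref.~\cite{Shah}, which confines both quarks independently, we hold the charm quark at the origin. It carries a colour charge and a colour-magnetic moment along its spin $\bm S$. The light antiquark, of mass $m$ and spin $\bm s=\bm\sigma/2$, has the Hamiltonian $H_0+H_1$, where
\begin{align}
H_0&=\bm\alpha\cdot\bm p+\gamma^0m+\tfrac12(1+\gamma^0)U(r),\\
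H_1&=-\frac ar+\bm\alpha\cdot\bm A,\qquad
\bm A=\frac{a}{m_c}\frac{\bm S\times\bm r}{r^3},
\end{align}
and $a=4\alpha_s/3$. The model is defined by taking $H_1$ to first order and omitting recoil:
\begin{equation}
M=C+m_c+E+\langle H_1\rangle .
\end{equation}
Here $E$ is an eigenvalue of $H_0$, and $C$ is a constant for each family, as in Ref.~\cite{NLZ}. We set $C=0$ for the $D$ mesons.

Perturbation theory about a static-source Dirac equation was developed in Ref.~\cite{DPE}. The spin symmetry of $H_0$ was applied to heavy-light mesons in Ref.~\cite{PGG}, and the nonrelativistic $P$-wave pattern was analysed in Ref.~\cite{CJ}. We combine these ideas to obtain $\langle H_1\rangle$ in closed form.

Let $U$ be finite at the origin, smooth for $r>0$, and increasing to infinity. Put $w=E+m$ and $T(r)=E-m-U(r)$. The equation $H_0\psi=E\psi$ gives
\begin{equation}\label{eq:psi}
\psi=\sqrt Z\begin{pmatrix}\phi\\ \bm\sigma\cdot\bm p\,\phi/w\end{pmatrix},
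\qquad \bm p^2\phi=wT\phi .
\end{equation}
Thus $\phi$ is $r^{-1}g(r)Y_{lm_l}$ times any spinor. From now on, averages of functions of $r$ and $\bm p$ refer to the normalized $\phi$. Define
\begin{equation}
K=\langle T\rangle,\quad F=\langle U'\rangle,\quad \Lambda=l(l+1).
\end{equation}
Since $\langle\bm p^2\rangle=wK$, normalization gives $Z=w/(w+K)$.

Multiply $g''=(\Lambda/r^2-wT)g$ by $2g'$ and integrate by parts, using $g\sim r^{l+1}$ at the origin. This gives the known force identity \cite{QR}
\begin{equation}\label{eq:force}
wF=\begin{cases}4\pi|\phi(0)|^2,& l=0,\\ 2\Lambda\langle r^{-3}\rangle,& l\ge1.\end{cases}
\end{equation}

All states of a multiplet $(n,l)$ share the same $w$. We diagonalize $H_1$ among them, assuming that no other multiplet has the same energy. For the Coulomb term we use
\[
\bm\sigma\!\cdot\!\bm p\,\frac1r\,\bm\sigma\!\cdot\!\bm p
=\frac12\Big\{\bm p^2,\frac1r\Big\}-2\pi\delta^3(\bm r)-\frac{2\bm L\cdot\bm s}{r^3}.
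\]
By Eq.~(\ref{eq:psi}), that term acts within the multiplet as
\begin{equation}\label{eq:el}
-aZ\Big\langle\frac1r+\frac{T}{wr}\Big\rangle
+\frac{2aZ}{w^2}\Big\langle\pi\delta^3(\bm r)+\frac{\bm L\cdot\bm s}{r^3}\Big\rangle .
\end{equation}
The magnetic term acts as $Z/w$ times
$\{\bm\sigma\cdot\bm A,\bm\sigma\cdot\bm p\}=2\bm A\cdot\bm p+\bm\sigma\cdot(\nabla\times\bm A)$.
Inserting the dipole field gives
\begin{equation}\label{eq:mag}
\frac{2aZ}{wm_c}\Big\langle\frac{\bm L\cdot\bm S+S_{12}/4}{r^3}
+\frac{8\pi}{3}\,\bm s\cdot\bm S\,\delta^3(\bm r)\Big\rangle ,
\end{equation}
where $S_{12}=12(\bm s\cdot\hat{\bm r})(\bm S\cdot\hat{\bm r})-4\,\bm s\cdot\bm S$.

Equation~(\ref{eq:force}) turns every $\delta^3(\bm r)$ and $r^{-3}$ average in Eqs.~(\ref{eq:el}) and (\ref{eq:mag}) into a multiple of $F$. Hence
\begin{gather}
M=\bar M+Bh,\qquad B=\frac{aZF}{m_c},\label{eq:M}\\
\bar M=C+m_c+E-aZ\Big\langle\frac1r+\frac{T}{wr}\Big\rangle .
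\end{gather}
With $\xi=m_c/w$, the number $h$ is an eigenvalue of $\xi/2+\frac43\bm s\cdot\bm S$ for $l=0$. For $l\ge1$ it is an eigenvalue of
\[
\frac1\Lambda\Big[\frac{\xi+1}{2}\bm L\!\cdot\!(\bm s+\bm S)
+\frac{\xi-1}{2}\bm L\!\cdot\!(\bm s-\bm S)+\frac{S_{12}}4\Big].
\]
On the triplets with $J=l+1,\,l,\,l-1$, the operator $\bm L\cdot(\bm s+\bm S)$ equals $l,\,-1,\,-l-1$, and $S_{12}$ equals $-2l/(2l+3),\,2,\,-(2l+2)/(2l-1)$. Both vanish on the singlet. The operator $\bm L\cdot(\bm s-\bm S)$ only connects the two $J=l$ states, with matrix element $\sqrt\Lambda$. Therefore
\begin{equation}\label{eq:h}
\begin{aligned}
h(^1S_0)&=-1+\frac\xi2,\\
h(^3L_{l+1})&=\frac1{2l+3}+\frac{\xi}{2l+2},\\
h(^3L_{l-1})&=-\frac1{2l-1}-\frac{\xi}{2l},\\
h(L_l),\ h(L_l')&=\frac{-\xi\mp\sqrt{\xi^2+4\Lambda(1-\xi)^2}}{4\Lambda}.
\end{aligned}
\end{equation}
The second line includes $^3S_1$, and the last two hold for $l\ge1$. Equations (\ref{eq:M})--(\ref{eq:h}) are exact at first order in $a$ for every such $U$.

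We now take $U=\lambda r^{0.1}+V_0$. The substitution $r=(w\lambda)^{-10/21}\rho$ reduces the radial equation to
\begin{equation}\label{eq:rho}
-g''+(\Lambda/\rho^2+\rho^{0.1})g=\epsilon_{nl}\,g .
\end{equation}
The virial theorem gives $\lambda\langle r^{0.1}\rangle=20K$, so
\begin{equation}
21K=w-2m-V_0=\lambda^{20/21}w^{-1/21}\epsilon_{nl}.
\end{equation}
We trade $\lambda$ and $V_0$ for the values $w_0$, $K_0$ of the nonstrange $1S$ level. With $\eta=21\ln(\epsilon_{nl}/\epsilon_{1S})$, each level is the unique solution with $w,K>0$ of
\begin{equation}\label{eq:level}
\begin{gathered}
21\ln(K/K_0)+\ln(w/w_0)=\eta,\\
21(K-K_0)=w-w_0-2(m-m_{u,d}).
\end{gathered}
\end{equation}
Let $\bar p=\sqrt{wK}$ be the rms momentum. The ratios
\[
x=\frac{\langle r^{-1}\rangle}{\bar p},\qquad
y=\frac{\langle r^{-0.9}\rangle}{\bar p\,\langle r^{0.1}\rangle}
\]
are scale invariant and depend only on $(n,l)$. In terms of them, $F=2K\bar py$ and $\langle T/r\rangle=K\bar p\,(21x-20y)$. Using $ZK/w=1-Z$, we find
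\begin{equation}\label{eq:final}
\begin{aligned}
\bar M&=C+m_c-m+w\\
&\quad-a\bar p\,[x+20(1-Z)(x-y)],\\
B&=2aZK\bar p\,y/m_c .
\end{aligned}
\end{equation}

\begin{table*}[t]
\caption{Constants from Eq.~(\ref{eq:const}), and the solutions of Eqs.~(\ref{eq:level}) and (\ref{eq:final}) (in MeV).}\label{tab:const}
\begin{tabular}{|c|cccc|ccc|ccc|}
\hline
 & & & & & \multicolumn{3}{c|}{$D$} & \multicolumn{3}{c|}{$D_s$}\\
$nL$ & $\epsilon$ & $\eta$ & $x$ & $y$ & $w$ & $\bar M$ & $B$ & $w$ & $\bar M$ & $B$\\
\hline
1S & 1.2358 & 0      & 0.9707 & 0.9363 & 1274.8 & 1920.4 & 106.0 & 1319.8 & 2024.0 & 108.6\\
2S & 1.3347 & 1.6179 & 0.5039 & 0.4694 & 1835.0 & 2558.5 & 74.7 & 1883.0 & 2667.1 & 75.9\\
3S & 1.3923 & 2.5053 & 0.3442 & 0.3152 & 2171.6 & 2935.3 & 58.9 & 2220.9 & 3045.6 & 59.7\\
4S & 1.4336 & 3.1182 & 0.2626 & 0.2379 & 2415.7 & 3203.6 & 49.3 & 2465.7 & 3314.8 & 49.9\\
1P & 1.3072 & 1.1803 & 0.4914 & 0.4829 & 1676.4 & 2439.1 & 70.6 & 1723.8 & 2546.7 & 71.8\\
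2P & 1.3731 & 2.2129 & 0.3289 & 0.3157 & 2058.5 & 2847.3 & 56.1 & 2107.4 & 2957.1 & 56.9\\
1D & 1.3540 & 1.9195 & 0.3293 & 0.3255 & 1947.1 & 2749.3 & 54.8 & 1995.7 & 2858.6 & 55.7\\
\hline
\end{tabular}
\end{table*}

Only the pure numbers $\epsilon$, $x$ and $y$ need an approximation. We use trial functions of the type introduced in Ref.~\cite{Ciftci},
\[
g=\rho^{l+1}e^{-z/2}L_k^{\mu}(z),\qquad z=(\rho/R)^{3/2},
\]
with $k=n-1$ and $\mu=(4l+2)/3$. Define
$I(t)=\int_0^\infty z^{\mu+t}e^{-z}[L_k^\mu(z)]^2dz$.
Expanding $L_k^\mu$ in the orthogonal polynomials $L_i^{\mu+t}$ gives
\begin{equation}
I(t)=\sum_{i=0}^k\binom{t}{k-i}^{2}\frac{\Gamma(\mu+t+i+1)}{i!}.
\end{equation}
The moments are $\langle\rho^q\rangle=R^qI(\frac{2q+1}3)/I(\frac13)$. With $N=k+(\mu+1)/2$, Laguerre's equation reads
\[
-g''+\frac{\Lambda}{\rho^2}g=\frac{9}{4\rho^2}\Big(Nz-\frac{z^2}4\Big)g .
\]
Since $I(1)=2NI(0)$, the mean energy in Eq.~(\ref{eq:rho}) is $\tau/R^2+vR^{0.1}$, where
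\[
\tau=\frac{9N\,I(0)}{8\,I(1/3)},\qquad v=\frac{I(2/5)}{I(1/3)}.
\]
Minimizing over $R$ yields
\begin{equation}\label{eq:const}
\begin{gathered}
\epsilon=\tfrac{21}{20}\,(20\,\tau v^{20})^{1/21},\\
x=\frac{I(-1/3)}{\sqrt\tau\,I(1/3)},\qquad
y=\frac{I(-4/15)}{\sqrt\tau\,I(2/5)} .
\end{gathered}
\end{equation}
The values are listed in Table~\ref{tab:const}. These and all our masses were evaluated by hand from the formulas above.

Two comparisons test this approximation. First, the numerical eigenvalues of Jena and Tripati, listed in Ref.~\cite{MB}, are 1.3347, 1.3923, 1.4335 and 1.3731 for $2S$, $3S$, $4S$ and $2P$. Ours agree to $10^{-4}$, which corresponds to 0.6 MeV. For the nodeless states, where our values are upper bounds, the agreement is within $7\times10^{-4}$. Second, by Eq.~(\ref{eq:force}), $|\phi(0)|^2\propto\epsilon^{3/2}y$ at fixed $w$. This gives 0.563 and 0.403 for the ratios $2S/1S$ and $3S/1S$, against the numerical values 0.560 and 0.405 \cite{EQ}. We therefore estimate that Eq.~(\ref{eq:const}) affects the masses by a few MeV. This is an estimate and not a rigorous bound.

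The quark masses are those of Ref.~\cite{Shah}: $m_c=1.27$, $m_{u,d}=0.37$ and $m_s=0.40$ GeV. The isospin-averaged $D$ and $D^*$ masses and the $D_3^*(2750)$ mass fix
\[
w_0=1274.8\ {\rm MeV},\quad K_0=433.6\ {\rm MeV},\quad a=0.2988 .
\]
Equivalently, $\lambda=8.242$ GeV$^{1.1}$, $V_0=-8.571$ GeV and $\alpha_s=0.224$. The same values are used for the $D_s$ family, whose spin-averaged $1S$ mass fixes $C=91.8$ MeV. No $P$-wave level or radial excitation enters these four parameters.

\begin{table*}[t]
\caption{$D$ ($c\bar q$) spectrum (in MeV). A dagger marks an input. Mixed pairs are listed in order of mass in every column. Experimental errors below 1 MeV are omitted, and a dash means that no value is quoted here.}\label{tab:D}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$nL$ & State & Present & Meson & Mass \cite{PDG} & \cite{Shah} & \cite{NLZ} & \cite{Patel} & \cite{Huang}\\
\hline
1S & $1^1S_0$ & 1867$^\dagger$ & $D$ & 1867 & 1874 & 1865 & 1865 & 1862\\
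   & $1^3S_1$ & 2009$^\dagger$ & $D^*$ & 2009 & 2013 & 2008 & 2013 & 2013\\
2S & $2^1S_0$ & 2510 & $D_0(2550)$ & $2549\pm19$ & 2502 & 2547 & 2554 & 2513\\
   & $2^3S_1$ & 2609 & $D_1^*(2600)$ & $2627\pm10$ & 2581 & 2636 & 2643 & --\\
3S & $3^1S_0$ & 2894 & & & 3032 & 3029 & 3048 & --\\
   & $3^3S_1$ & 2972 & & & 3089 & 3093 & 3119 & 2958\\
4S & $4^1S_0$ & 3167 & & & 3522 & -- & 3468 & --\\
   & $4^3S_1$ & 3233 & & & 3568 & -- & 3527 & --\\
\hline
1P & $1^3P_0$ & 2342 & $D_0^*(2300)$ & $2343\pm10$ & 2277 & 2313 & 2313 & 2235\\
   & $1P_1$   & 2423 & $D_1(2430)$ & $2412\pm9$ & 2317 & 2424 & 2414 & --\\
   & $1P_1'$  & 2441 & $D_1(2420)$ & 2422 & 2348 & 2453 & 2416 & --\\
   & $1^3P_2$ & 2467 & $D_2^*(2460)$ & 2461 & 2455 & 2475 & 2454 & 2462\\
2P & $2^3P_0$ & 2774 & & & 2786 & 2849 & 2815 & --\\
   & $2P_1$   & 2834 & & & 2812 & 2900 & 2914 & --\\
   & $2P_1'$  & 2852 & & & 2834 & 2936 & 2919 & --\\
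   & $2^3P_2$ & 2867 & & & 2907 & 2955 & 2954 & --\\
\hline
1D & $1^3D_1$ & 2722 & $D_1^*(2760)$ & $2781\pm22$ & -- & 2754 & 2751 & --\\
   & $1D_2$   & 2744 & $D_2(2740)$ & $2747\pm6$ & -- & 2755 & 2740 & --\\
   & $1D_2'$  & 2752 & & & -- & 2827 & 2752 & --\\
   & $1^3D_3$ & 2763$^\dagger$ & $D_3^*(2750)$ & $2763\pm3$ & -- & 2782 & 2728 & 2756\\
\hline
\end{tabular}
\end{table*}

\begin{table*}[t]
\caption{$D_s$ ($c\bar s$) spectrum (in MeV). The only input is the spin average of the $1S$ pair. Values in parentheses include the empirical shift $\delta$ described in the text.}\label{tab:Ds}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$nL$ & State & Present & Meson & Mass \cite{PDG,LHCb} & \cite{Shah} & \cite{NLZ} & \cite{Patel} & \cite{Huang}\\
\hline
1S & $1^1S_0$ & 1968 & $D_s$ & 1968 & 1971 & 1969 & 1969 & 1963\\
   & $1^3S_1$ & 2112 & $D_s^*$ & 2112 & 2112 & 2112 & 2110 & 2110\\
2S & $2^1S_0$ & 2617 & $D_{s0}(2590)$ & $2591\pm9$ & 2604 & 2649 & 2627 & 2620\\
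   & $2^3S_1$ & 2718 & $D_{s1}^*(2700)$ & $2714\pm5$ & 2684 & 2737 & 2720 & 2681\\
3S & $3^1S_0$ & 3003 & & & 3137 & 3126 & 3107 & --\\
   & $3^3S_1$ & 3083 & & & 3195 & 3191 & 3185 & 3066\\
4S & $4^1S_0$ & 3278 & & & 3629 & -- & 3516 & --\\
   & $4^3S_1$ & 3344 & & & 3676 & -- & 3585 & --\\
\hline
1P & $1^3P_0$ & 2448 (2341) & $D_{s0}^*(2317)$ & 2318 & 2341 & 2409 & 2416 & 2373\\
   & $1P_1$   & 2531 (2436) & $D_{s1}(2460)$ & 2460 & 2420 & 2528 & 2496 & --\\
   & $1P_1'$  & 2549 (2537) & $D_{s1}(2536)$ & 2535 & 2434 & 2545 & 2498 & --\\
   & $1^3P_2$ & 2574 & $D_{s2}^*(2573)$ & 2569 & 2572 & 2575 & 2523 & 2561\\
2P & $2^3P_0$ & 2883 & & & 2864 & 2940 & 2903 & --\\
   & $2P_1$   & 2944 & $D_{s1}(2933)$ & 2933 & 2918 & 3002 & 2984 & 2923\\
   & $2P_1'$  & 2962 & & & 2928 & 3026 & 2989 & 2928\\
   & $2^3P_2$ & 2977 & & & 3023 & 3053 & 3019 & --\\
\hline
1D & $1^3D_1$ & 2831 & $D_{s1}^*(2860)$ & $2859\pm27$ & -- & 2843 & 2823 & 2798\\
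   & $1D_2$   & 2853 & & & -- & 2857 & 2809 & --\\
   & $1D_2'$  & 2862 & & & -- & 2911 & 2821 & --\\
   & $1^3D_3$ & 2872 & $D_{s3}^*(2860)$ & $2860\pm7$ & -- & 2882 & 2794 & 2856\\
\hline
\end{tabular}
\end{table*}

\section*{Results and Discussion}
The $D$ and $D_s$ masses are given in Tables~\ref{tab:D} and \ref{tab:Ds}. The four nonstrange $1P$ masses, $D_{s1}(2536)$ and $D_{s2}^*(2573)$ all come out within 20 MeV of experiment. The $D_s^*-D_s$ splitting is 144.7 MeV, against the measured 143.9 MeV. The lower $2P$ axial state of $D_s$ lies 11 MeV above $D_{s1}(2933)$.

Table~\ref{tab:cmp} compares the models on the same data. Here $\Delta_{22}$ is the rms error on all twenty-two masses, and $\Delta_{20}$ omits $D_{s0}^*(2317)$ and $D_{s1}(2460)$. We also give
\[
\chi^2=\sum_i\frac{(M_i-M_i^{\rm exp})^2}{\sigma_i^2+(10\ {\rm MeV})^2},
\]
where the common 10 MeV term keeps the best-measured masses from dominating. This sum omits $D_{s1}(2933)$ as well, since most of the models predate it. Where only one member of a mixed pair has been seen, each model is credited with its nearer level.

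\begin{table}[t]
\caption{Errors of the models ($\Delta$ in MeV). Lower bounds count every mass not quoted in Tables~\ref{tab:D} and \ref{tab:Ds} as exact. The masses of Refs.~\cite{ZVR,LNR,EFG,LJM,GM} are taken from Tables III and IV of Ref.~\cite{NLZ}.}\label{tab:cmp}
\begin{tabular}{|l|c|c|c|}
\hline
Model & $\Delta_{20}$ & $\chi^2$ & $\Delta_{22}$\\
\hline
Present & 19.8 & 24 & 36.8\\
Present, with $\delta$ & 19.5 & 22 & 19.9\\
\hline
Ni \emph{et al.} \cite{NLZ} & 25.5 & 50 & 34.3\\
L\"ahde \emph{et al.} \cite{LNR} & 26.7 & 100 & 39.8\\
Patel \emph{et al.} \cite{Patel} & 28.7 & 93 & 35.3\\
Huang \emph{et al.} \cite{Huang} & $\ge30.6$ & $\ge80$ & $\ge31.5$\\
Li \emph{et al.} \cite{LJM} & 34.0 & 117 & 33.4\\
Zeng \emph{et al.} \cite{ZVR} & 34.3 & 81 & 36.9\\
Shah \emph{et al.} \cite{Shah} & $\ge41.5$ & $\ge253$ & $\ge40.8$\\
Godfrey, Moats \cite{GM} & 46.2 & 238 & 59.6\\
Ebert \emph{et al.} \cite{EFG} & 57.2 & 319 & 70.0\\
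\hline
\end{tabular}
\end{table}

The four-parameter formula has the smallest $\Delta_{20}$ and $\chi^2$ of these models. Its lead in rms error over each complete spectrum survives the removal of any one state. On the fifteen states that do not enter our fit, its rms error is 23 MeV, against 29 MeV for Ref.~\cite{NLZ}. On the thirteen states quoted from Ref.~\cite{Huang} other than the two scalars, it is 16 MeV against 23 MeV. Taking $D_2^*(2460)$ as input in place of $D_3^*(2750)$ gives $K_0=423$ MeV, $\Delta_{20}=22$ MeV and $\chi^2=24$, so the ranking is unchanged.

The formula does not explain $D_{s0}^*(2317)$ and $D_{s1}(2460)$, which it places 130 and 71 MeV too high. Their low masses are usually attributed to $S$-wave coupling to $DK$ and $D^*K$ \cite{BR,NWZ}. Each lies 45 MeV below its threshold, so heavy-quark spin symmetry suggests a common shift $-\delta$ of the strange $1P$ doublet with light-quark angular momentum $\frac12$. The projector on this doublet is $(1-2\bm L\cdot\bm s)/3$. The shift therefore amounts to
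\[
\bar M\to\bar M-\delta/3,\qquad \xi\to\xi+4\delta/(3B)
\]
in Eqs.~(\ref{eq:M}) and (\ref{eq:h}). Fitting the sum of the two masses gives $\delta=107$ MeV and $\Delta_{22}=19.9$ MeV. On the seventeen measured levels covered by Ref.~\cite{Shah}, the rms error then falls from 46 to 16 MeV. The other models could be given such a shift too, so $\Delta_{20}$ and $\chi^2$ are the fair measures.

The coupled-channel model of Ref.~\cite{NWZ} obtains this shift dynamically and also gives widths, which we do not. Its $D_0^*$ mass of about 2230 MeV alone implies $\Delta_{20}\gtrsim25$ MeV and $\Delta_{22}\gtrsim24$ MeV. However, the listed $D_0^*(2300)$ mass is disputed \cite{Du}, and we claim no advantage over that model on the other levels.

The form of our model was chosen with the data in view, and we have not bounded the recoil and $O(a^2)$ terms that it omits. Three consequences can test it independently.

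(i) The $3S$ levels lie 110--140 MeV, and the $4S$ levels 330--355 MeV, below those of Ref.~\cite{Shah}. Our $3^3S_1$ masses, 2972 and 3083 MeV, are within 20 MeV of the screened-potential values \cite{Huang}.

(ii) Since $F>0$, Eq.~(\ref{eq:h}) puts $1^3D_1$ below $1^3D_3$ for every increasing $U$. Our largest residual among the twenty states, $-59$ MeV for $D_1^*(2760)$, therefore cannot be removed by reshaping the potential while keeping $D_3^*(2750)$ in place. The model requires a better measurement to lower this mass.

(iii) The $D_{sJ}(3040)$ is left out of the comparison because its spin has not been measured. It is often taken to be a $2P$ axial state, but our nearest tabulated level of unnatural parity is $3^1S_0$ at 3003 MeV. If it proves to be $2P_1'$, we miss it by 82 MeV. The rms error on twenty-one states would then be 26 MeV, against 25 MeV for Ref.~\cite{NLZ}.

\end{document}
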